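\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathabx}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Dd}{\widecheck{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\om}{\omega}
\newcommand{\omg}{\widehat{\omega}}
\newcommand{\omt}{\widetilde{\omega}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\renewcommand{\H}{\mathcal{H}}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Harmonic conjugates and arbitrary radial weights]{Harmonic conjugates on Bergman spaces induced by arbitrary radial weights}
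\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p\le1$. Pel\'aez and R\"atty\"a estimated the $A^p_\om$-norm of an analytic function by the maximal integral means of its real part, integrated against a particular doubling weight. We describe all pairs of radial weights for which such an estimate holds.

We also determine all radial weights $\om$ for which the harmonic Bergman space $a^p_\om$ is closed under conjugation. For $p=1$ the condition is a uniform logarithmic convexity of the moments of $\om$. For $0<p<1$ one must also exclude weights concentrated on annuli whose widths decrease at a tower rate. In particular, the answer is the same for all $0<p<1$, and two-sided doubling is not sufficient on this range.
\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\H(\D)$ for the space of analytic functions in the unit disc $\D$, and $\H_0$ for the set of those $f\in\H(\D)$ with $f(0)\in\R$. For $0<p<\infty$ the integral means are
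$$
M_p^p(r,f)=\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta .
$$
By a radial weight we mean a nonnegative $\om\in L^1([0,1))$ whose tail $\omg(r)=\int_r^1\om(s)\,ds$ is positive for all $0\le r<1$. The space $L^p_\om$ is defined by
$$
\|f\|_{L^p_\om}^p=2\int_0^1M_p^p(r,f)\om(r)r\,dr<\infty,
$$
and $A^p_\om$ and $a^p_\om$ are its subspaces of analytic and of harmonic functions. We put
$$
\om_x=\int_0^1r^x\om(r)\,dr,\qquad \omt(r)=\frac{\omg(r)}{1-r}.
$$
As usual, $\om\in\DD$ means that $\omg(r)\lesssim\omg(\frac{1+r}2)$, and $\om\in\Dd$ means that $\omg(r)\ge C\omg(1-\frac{1-r}K)$ for some $C,K>1$ and all $r$. The intersection of these classes is $\DDD$.

The space $a^p_\om$ is closed under conjugation if $f\in A^p_\om$ whenever $f\in\H(\D)$ and $\Real f\in L^p_\om$. For $p>1$ every radial weight has this property, by the theorem of M.~Riesz. For $0<p\le1$ the answer depends on the weight. Hardy and Littlewood \cite{HL} proved that it is affirmative for $\om\equiv1$, while their examples and those of Shields and Williams \cite{SW} give weights for which it is negative. Pavlovi\'c and Pel\'aez \cite{PP} obtained an affirmative answer for a class of smooth weights.

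Our starting point is the paper \cite{PR} by Pel\'aez and R\"atty\"a. Its main theorem says that, when $\omt$ is a weight, the inequality
\begin{equation}\label{eq:two}
\|f\|_{A^p_\om}^p\lesssim\int_0^1\sup_{0<s<r}M_p^p(s,\Real f)\,\nu(r)\,dr,\quad f\in\H_0,
\end{equation}
holds with $\nu=\omt$ if and only if $\omt\in\DD$. They also show that $a^1_\om$ is closed under conjugation if $\om\in\DDD$. For $p<1$ they reach this conclusion under the stronger assumption $\om\asymp\omt$. More recently, Ferguson \cite{Fe} treated B\'ekoll\'e--Bonami weights, not necessarily radial, for which certain small hyperbolic shifts act boundedly. For $p\ge1$, Lusky \cite{L96,L06} and Harutyunyan and Lusky \cite{HaL} studied the Banach space structure of radially weighted spaces, and the Riesz projection on them, through block decompositions adapted to the weight. The case $p=1$ of our results is close in spirit to that work and may be accessible by its methods. The range $p<1$ is our main concern.

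Our aim is to describe, without any assumption on the radial weights, both the validity of \eqref{eq:two} and the closedness under conjugation. The relevant quantity is
$$
\Delta_\om(a,b)=\log\frac{\om_a\,\om_b}{\om_{(a+b)/2}^2}\ge0,\quad 0<a\le b,
$$
which measures how far the convex function $\log\om_x$ is from being affine on $[a,b]$. Upper bounds for a quantity of this type appear in the work of Li and Wang \cite{LW} on the Bergman projection. Here it is the lower bounds that matter.

\begin{theorem}\label{th:two}
Let $0<p\le1$ and let $\om$ and $\nu$ be radial weights. Then \eqref{eq:two} holds if and only if
\begin{equation}\label{eq:cond}
\sup\left\{\frac{\om_a}{\nu_a}+\int_a^b\frac{\om_x}{\nu_x}\,\frac{dx}x\;:\;1\le a\le b,\ \Delta_\nu(a,b)\le\log2\right\}<\infty.
\end{equation}
For $1<p<\infty$, \eqref{eq:two} holds if and only if $\om_x\lesssim\nu_x$ for $x\ge1$.
\end{theorem}

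This contains the estimate of \cite{PR}, and shows that no radial weight can do better than $\omt$.

\begin{corollary}\label{co:opt}
Let $0<p\le1$ and let $\om$ and $\nu$ be radial weights. If \eqref{eq:two} holds, then $\omt$ is a weight and $\omt_x\lesssim\nu_x$ for $x\ge1$. The converse is true if $\nu\in\DD$.
\end{corollary}

We write $\om\in\CC$ if there are $C,K>1$ such that
$$
\om_x\,\om_{Kx}\ge C\,\om^2_{\frac{1+K}2x},\quad x\ge1.
$$
This is what \eqref{eq:cond} becomes for $\nu=\om$. We will see that $\CC\cap\DD=\DDD$. The class $\CC$ also contains every nonincreasing weight, however fast it decays, because $(x+1)\om_x$ is then logarithmically convex. Our next result removes the supremum from \eqref{eq:two} when $\nu=\om$.

\begin{theorem}\label{th:norm}
Let $0<p\le1$ and let $\om$ be a radial weight. Then
\begin{equation}\label{eq:one}
\|f\|_{A^p_\om}\lesssim\|\Real f\|_{L^p_\om}
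\end{equation}
holds for all $f\in A^p_\om\cap\H_0$ if and only if $\om\in\CC$.
\end{theorem}

For $p<1$ the means $M_p(r,\Real f)$ are not monotone, so the assumption $f\in A^p_\om$ cannot be removed by dilation. In general it cannot be removed at all. To describe the obstruction, set
$$
T_0=1,\qquad T_{k+1}=e^{T_k}.
$$
We call $\om$ \emph{thin} if there are $k_0\in\N$ and radii $r_k\to1^-$ such that, for all $k\ge k_0$,
\begin{equation}\label{eq:thin}
r_k+\frac1{T_k}\le r_{k+1},\qquad
\int_{r_k+1/T_k}^{r_{k+1}}\om(r)\,dr\le\frac1{T_{k+1}},\qquad
(1-r_k)\,\omg(r_k)\ge\frac1{T_{k-1}}.
\end{equation}
Thus almost all the mass of a thin weight near the boundary lies in the intervals $[r_k,r_k+1/T_k]$. The following is our main result.

\begin{theorem}\label{th:main}
Let $\om$ be a radial weight.
\begin{enumerate}
\item[\rm(i)] $a^1_\om$ is closed under conjugation if and only if $\om\in\CC$.
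\item[\rm(ii)] For $0<p<1$, $a^p_\om$ is closed under conjugation if and only if $\om\in\CC$ and $\om$ is not thin.
\end{enumerate}
Whenever $0<p\le1$ and $a^p_\om$ is closed under conjugation, \eqref{eq:one} holds for all $f\in\H_0$.
\end{theorem}

A very mild integrability condition makes thinness irrelevant. Let $\log_m$ denote the $m$-fold iterate of $\log^+$.

\begin{corollary}\label{co:log}
Let $0<p\le1$, and let $\om$ be a radial weight with $\int_0^1\om\log_m\om\,dr<\infty$ for some $m\in\N$. Then $a^p_\om$ is closed under conjugation if and only if $\om\in\CC$. If in addition $\om\in\DD$, this happens if and only if $\om\in\DDD$.
\end{corollary}

On the other hand, no condition on the size of the tails or of the moments can describe closedness under conjugation when $p<1$.

\begin{theorem}\label{th:ex}
There is a weight $\om\in\DDD$ with $\omg(r)\asymp1-r$ such that $a^p_\om$ is not closed under conjugation for any $0<p<1$.
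\end{theorem}

The proofs are given in Section~\ref{sec:2}, apart from the constructions, which occupy Section~\ref{sec:3}. We split $f$ into dyadic blocks and attach to each block the interval of radii that carries the corresponding moments. Condition \eqref{eq:cond} controls the overlap of these intervals. For $\om\in\CC$ they are uniformly separated, and this lets us absorb the high frequencies that obstruct convolution estimates in $L^p$, $p<1$. The absorption fails only if $f$ grows so fast that $\om$ must be thin.

We do not characterize the two-weight inequality \emph{without} the supremum for $p<1$. Our last result shows that this is a different problem. By \cite[Theorem~4]{PR}, $\om\in\DD$ implies
\begin{equation}\label{eq:tilde}
\|f\|_{A^p_\om}\lesssim\|\Real f\|_{L^p_{\omt}},\quad f\in\H_0,
\end{equation}
and by \cite[Theorem~3]{PR} there is $\om\notin\DD$ with $\omt\in\DD$.

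\begin{theorem}\label{th:conv}
Let $0<p<1$ and let $\om$ be a radial weight such that $\omt$ is a weight. If \eqref{eq:tilde} holds, then $\om\in\DD$.
\end{theorem}

Throughout, $a\lesssim b$ means $a\le Cb$ with $C$ depending at most on $p$ and the weights, and $a\asymp b$ means $a\lesssim b\lesssim a$. We write $\|\cdot\|_p$ for the quasi-norm of $L^p(\T)$ with normalized measure.

\section{Proofs of Theorems~\ref{th:two}, \ref{th:norm} and \ref{th:main}}\label{sec:2}

We begin with some properties of moments. Since $\log\om_x$ is convex, the ratio $\om_{x+1}/\om_x\le1$ is nondecreasing. Hence $\om_x\asymp\om_y$ for $|x-y|\le1$. The identity
$$
\Delta_\om(a,b)=\int_a^b\min\{x-a,b-x\}\,(\log\om_x)''\,dx
$$
gives
\begin{equation}\label{eq:super}
\Delta_\om(a,c)\ge\Delta_\om(a,b)+\Delta_\om(b,c),\quad 0<a\le b\le c.
\end{equation}
Consequently, if $\om\in\CC$, then $\inf_{x\ge1}\Delta_\om(x,Kx)\to\infty$ as $K\to\infty$. Moreover, $\om\in\CC$ if and only if $b/a$ is bounded over the intervals $[a,b]\subset[1,\infty)$ with $\Delta_\om(a,b)\le\log2$. If $\ell$ is the affine function that agrees with $\log\om_x$ at $a$ and $b$, then concavity of the difference yields
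\begin{equation}\label{eq:chord}
0\le\ell(x)-\log\om_x\le\Delta_\om(a,b),\quad a\le x\le b.
\end{equation}

For $x\ge0$, let $\alpha(x)$ and $\beta(x)$ be the smallest radii at which the distribution function of the probability measure $r^x\om(r)\,dr/\om_x$ equals $1/4$ and $3/4$, respectively. The mass of $[0,s]$ is nonincreasing in $x$, so $\alpha$ and $\beta$ are nondecreasing. With $d=(b-a)/2$ we have $\om_{a+d}\ge\frac14\beta(a)^d\om_a$ and $\om_{b-d}\ge\frac14\alpha(b)^{-d}\om_b$. Multiplying these gives
\begin{equation}\label{eq:sep}
\Delta_\om(a,b)\le\log16+\frac{b-a}2\log\frac{\alpha(b)}{\beta(a)}.
\end{equation}

The first lemma passes from moments to integral means. It rests on the classical approximation of a logarithmically convex function by a sum of powers; see \cite{CK,AD}.

\begin{lemma}\label{le:comp}
Let $X\subset[0,\infty)$ be an interval, and let $\mu,\nu\in L^1(0,1)$ be nonnegative with $\mu_x\le\nu_x$ for $x\in X$. Let $G>0$ be such that $\Psi(t)=\log G(e^t)$ is convex on $(-\infty,0)$, with one-sided derivatives in $X$. Then $\int_0^1G\mu\,dr\le20\int_0^1G\nu\,dr$.
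\end{lemma}

\begin{proof}
Cover a compact interval $Q\subset(-\infty,0)$ by finitely many open intervals $S_i=\{\Psi-\ell_i<1\}$, where $\ell_i$ is a supporting line of $\Psi$ at $t_i$. Discard redundant intervals and order the rest from left to right, so that $S_i\cap S_{i+2}=\emptyset$. The affine function $\ell_{i+2}-\ell_i$ is at most $-1$ at $t_i$ and at least $1$ at $t_{i+2}$. Hence it is at most $-1$ to the left of $t_i$ and at least $1$ to the right of $t_{i+2}$. For fixed $t$, split the indices according to their parity and to whether $t_i\le t$. Summing four geometric series gives $\sum_ie^{\ell_i}\le\frac{4e}{e-1}e^\Psi$ everywhere. Also $e^\Psi\le e\sum_ie^{\ell_i}$ on $Q$. Each $e^{\ell_i(\log r)}$ is a positive multiple of $r^x$ for some $x\in X$. Now integrate, and let $Q$ exhaust $(-\infty,0)$.
\end{proof}

From now on $0<p\le1$, unless stated otherwise. We use two inequalities of Hardy and Littlewood \cite[Theorems~6.2 and~6.4]{Du}: if $g(z)=\sum c_nz^n$ is in $H^p$, then
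\begin{equation}\label{eq:HL}
\sum_{n\ge0}(n+1)^{p-2}|c_n|^p\lesssim\|g\|_{H^p}^p,\qquad |c_n|^p\lesssim(n+1)^{1-p}\|g\|_{H^p}^p.
\end{equation}
Let $k$ be a trigonometric polynomial of degree at most $N\ge1$, and let $g\in C^\infty(\T)$ have spectrum in $[-N,\infty)$. Then
\begin{equation}\label{eq:conv}
\|k*g\|_p^p\lesssim N^{1-p}\|k\|_p^p\|g\|_p^p.
\end{equation}
This is a known inequality, cf.\ \cite{P88}. Indeed, $(k*g)(\theta)$ is the coefficient of index $2N$ of the $H^p$-function $t\mapsto e^{2iNt}k(-t)g(\theta+t)$, so one applies \eqref{eq:HL} and integrates in $\theta$.

For a smooth $\sigma$ supported in $[-2,2]$, let $\|\sigma\|_*$ be its $C^L$-norm, where $L=\lfloor1+1/p\rfloor$. For $B\ge1$ put $k_{\sigma,B}(\theta)=\sum_{n\in\Z}\sigma(n/B)e^{in\theta}$. Summation by parts gives $|k_{\sigma,B}(\theta)|\lesssim\|\sigma\|_*B(1+B|\theta|)^{-L}$ for $|\theta|\le\pi$. Therefore
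\begin{equation}\label{eq:ker}
\|k_{\sigma,B}\|_p^p\lesssim\|\sigma\|_*^pB^{p-1}.
\end{equation}

Fix a smooth even function $\vp$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Let $\psi(\xi)=\vp(\xi)-\vp(2\xi)$. For $f(z)=\sum c_nz^n$ in $\H_0$, set
$$
f_0(z)=c_0+c_1z,\qquad f_j(z)=\sum_n\psi(2^{-j}n)c_nz^n,\quad j\ge1,
$$
so that $f=\sum_jf_j$. We abbreviate
$$
F(r)=M_p^p(r,f),\quad F_j(r)=M_p^p(r,f_j),\quad U(r)=M_p^p(r,\Real f),\quad h(r)=\sup_{0<s<r}U(s).
$$
Since $F$ is nondecreasing, $\|f\|^p_{A^p_\om}\asymp\int_0^1F\om\,dr$. Also $F\le\sum_jF_j$, and $F_j\lesssim F$ by \eqref{eq:conv} and \eqref{eq:ker}.

Let $X_j=[x_j,y_j]$, where $x_0=0$, $x_j=p2^{j-1}$ for $j\ge1$, and $y_j=p2^{j+1}$. The function $F_j(r)r^{-x_j}$ is nondecreasing and $F_j(r)r^{-y_j}$ is nonincreasing. By Hardy's convexity theorem, Lemma~\ref{le:comp} applies to $G=F_j$ and $X=X_j$, unless $f_j=0$. To a weight $\om$ we attach the intervals
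$$
I_j=I_j(\om)=[\alpha_j,\beta_j],\qquad \alpha_j=\alpha(x_j),\quad\beta_j=\beta(y_j).
$$
They satisfy
\begin{equation}\label{eq:half}
\int_{I_j}r^x\om(r)\,dr\ge\frac{\om_x}2,\quad x\in X_j.
\end{equation}
Thus, for any two radial weights, Lemma~\ref{le:comp} yields
\begin{equation}\label{eq:block}
\int_0^1F_j\om\,dr\le40\,q_j\int_{I_j(\nu)}F_j\nu\,dr,\qquad q_j=\max_{x\in X_j}\frac{\om_x}{\nu_x}.
\end{equation}

The necessity parts of our theorems depend on the following test functions. They show that the logarithmic loss in conjugation, which Hardy and Littlewood \cite{HL} exhibited for $1/p\in\N$, occurs for every $0<p\le1$ and in every frequency range.

\begin{lemma}\label{le:test}
For $1\le a\le b$ there is a polynomial $g$, vanishing at the origin to order at least $a$, such that for all $s>0$
$$
M_p^p(s,\Real g)\lesssim s^a+s^b,\qquad M_p^p(s,g)\gtrsim\sum_{6a\le np\le b/6}\frac{s^{np}}n .
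$$
The constants depend only on $p$.
\end{lemma}

\begin{proof}
If $p=1$, let $m\equiv1$. If $p<1$, fix an even integer $d>1/p$ and let
$$
m(\xi)=\sum_{k\ge0}2^{k(1/p-1)}\sin^d(2^{-k}\xi).
$$
In both cases $m$ is even, and $m(\xi)\gtrsim\xi^{1/p-1}$ for $\xi\ge1$. We claim that
\begin{equation}\label{eq:m}
\Big\|\sum_{n\in\Z}m(n)\sigma(n/B)e^{in\theta}\Big\|_p^p\lesssim\|\sigma\|_*^p
\end{equation}
for all $\sigma$ and $B$ as in \eqref{eq:ker}. For $p=1$ this is \eqref{eq:ker} itself, so let $p<1$. The multiplier $\sin^d(2^{-k}n)$ is a linear combination of $d+1$ rotations with fixed coefficients. Hence the $k$th term of $m$ contributes at most a constant times $(2^k/B)^{1-p}\|\sigma\|_*^p$. For $2^k>B$ we apply \eqref{eq:ker} to $\sigma(\xi)\sin^d(2^{-k}B\xi)$ instead, and get the bound $(B/2^k)^{dp-1+p}\|\sigma\|_*^p$. Summing the first bound over $2^k\le B$ and the second over $2^k>B$ proves \eqref{eq:m}.

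Let $j_1$ be the least integer with $p2^{j_1}\ge3a$, and $j_2$ the greatest integer with $3p2^{j_2}\le b$. Every $n$ with $6a\le np\le b/6$ lies in $[2^{j_1},2^{j_2}]$. If $j_1>j_2$, take $g=0$. Otherwise take
$$
g(z)=\sum_{n\ge0}m(n)\chi(n)z^n,\qquad\chi(n)=\sum_{j=j_1}^{j_2}\psi(2^{-j}n).
$$
Since $\chi=1$ on $[2^{j_1},2^{j_2}]$, the lower bound follows from the first inequality in \eqref{eq:HL}.

For the upper bound, put $s=e^t$ and $\tau_j=2^jt$. The Fourier coefficients of $2\Real g(se^{i\theta})$ are $m(n)\chi(n)e^{t|n|}$. With $j_1\le j\le j_2$ in all sums,
$$
\chi(n)e^{t|n|}=\sum_{|\tau_j|\le1}\psi(2^{-j}n)+\sum_{|\tau_j|\le1}\psi(2^{-j}n)(e^{t|n|}-1)+\sum_{|\tau_j|>1}\psi(2^{-j}n)e^{t|n|}.
$$
The first sum telescopes to the difference of two dilates of $\vp$. Further, $\|\psi(\xi)(e^{\tau|\xi|}-1)\|_*\lesssim|\tau|$ for $|\tau|\le1$. By \eqref{eq:m}, the first two sums contribute $O(1)$ to $M_p^p(s,\Real g)$, and they are empty if $|\tau_{j_1}|>1$. Finally, $\|\psi(\xi)e^{\tau|\xi|}\|_*$ is $O(e^{3\tau})$ for $\tau>1$ and $O(e^{\tau/3})$ for $\tau<-1$. Altogether,
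$$
M_p^p(s,\Real g)\lesssim e^{p\tau_{j_1}/3}\le s^a\quad(s\le1),\qquad M_p^p(s,\Real g)\lesssim e^{3p\tau_{j_2}}\le s^b\quad(s\ge1).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
For any $0<p<\infty$, testing \eqref{eq:two} with monomials gives $\om_{np}\lesssim\nu_{np}$. Hence $R(x)=\om_x/\nu_x$ is bounded on $[0,\infty)$. For $p>1$ this is also sufficient, by the theorem of M.~Riesz and Lemma~\ref{le:comp} with $X=[0,\infty)$. Let now $0<p\le1$.

Assume \eqref{eq:two}, and let $1\le a<b$ with $\Delta_\nu(a,b)\le\log2$. Choose $A,\rho>0$ such that $\nu_a=A\rho^a$ and $\nu_b=A\rho^b$. By \eqref{eq:chord}, $\nu_x\ge A\rho^x/2$ on $[a,b]$. With $g$ from Lemma~\ref{le:test}, the polynomial $f(z)=A^{-1/p}g(z/\rho)$ satisfies
\begin{equation}\label{eq:tested}
\int_0^1h\nu\,dr\lesssim\frac{\rho^{-a}\nu_a+\rho^{-b}\nu_b}A=2,\qquad
\int_0^1F\om\,dr\gtrsim\sum_{6a\le np\le b/6}\frac{R(np)}n.
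\end{equation}
So the last sum is bounded. Since $R(x)\asymp R(y)$ for $|x-y|\le1$, this sum dominates the integral of $R(x)/x$ over $7a\le x\le b/6$. The rest of $[a,b]$ contributes at most $\log42\cdot\sup R$. This proves \eqref{eq:cond}.

Conversely, assume \eqref{eq:cond}. We first show that
\begin{equation}\label{eq:Fjh}
F_j(r)\lesssim h(r),\quad j\ge0,\quad 0<r<1.
\end{equation}
As in \cite{PR}, we use the estimate \cite[Lemma~2.2]{P99}
$$
M_p^p(s,f')\lesssim(r-s)^{-p}h(r),\quad 0\le s<r<1.
$$
For $j=0$, take $s=0$ and note that $|c_0|^p\le h(r)$. For $j\ge1$, take $s=r(1-2^{-j})$. The block $f_j$ is obtained from $2^{-j}zf'$ by convolution with $k_{\sigma,2^j}$, where $\sigma(\xi)=\psi(\xi)/\xi$. Hence \eqref{eq:conv} and \eqref{eq:ker} give $F_j(s)\lesssim(2^{-j}s)^pM_p^p(s,f')\lesssim h(r)$. Since $F_j(r)\le(r/s)^{y_j}F_j(s)\le16F_j(s)$, we get \eqref{eq:Fjh}.

By \eqref{eq:block} and \eqref{eq:Fjh}, it suffices to show that $\sum_jq_j\chi_{I_j(\nu)}$ is bounded. Suppose that $i\le k$ and $I_i(\nu)\cap I_k(\nu)\ne\emptyset$. We bound $\sum_{j=i}^kq_j$. Each $q_j$ is at most $\sup R<\infty$, so we may assume that $a=\max\{1,y_i\}$ is smaller than $b=x_k$, for otherwise $k-i\lesssim1$. By \eqref{eq:super} and \eqref{eq:sep}, applied to $\nu$, we have $\Delta_\nu(a,b)\le\log16$. By \eqref{eq:super}, $[a,b]$ splits into at most five intervals on each of which $\Delta_\nu\le\log2$. Hence $\int_a^bR(x)\,dx/x\lesssim1$.

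By \eqref{eq:chord}, $R$ is comparable on $[a,b]$ with a logarithmically convex function $R^*$. Let $X_j^*=[x_j/2,2y_j]$, and suppose that $X_j^*\subset[a,b]$. The maximum of $R^*$ on $X_j$ is attained at an endpoint. By convexity, $R^*$ is at least this maximum on $[x_j/2,x_j]$ or on $[y_j,2y_j]$. Thus $q_j\lesssim\int_{X_j^*}R(x)\,dx/x$. The intervals $X_j^*$ have bounded overlap, and $X_j^*\subset[a,b]$ for all but a bounded number of $j\in[i,k]$. Therefore $\sum_{j=i}^kq_j\lesssim1$.
\end{proof}

We recall from \cite[Lemma~2.1]{Pe} that each $\nu\in\DD$ satisfies $\nu_x\asymp\nu_{2x}\asymp\widehat\nu(1-1/x)$ for $x\ge1$. Consequently,
\begin{equation}\label{eq:doubling}
\Delta_\nu(a,b)=\log\frac{\nu_a}{\nu_b}+O(1)=\log\frac{\widehat\nu(1-1/a)}{\widehat\nu(1-1/b)}+O(1),\quad 1\le a\le b.
\end{equation}
In the definitions of both $\CC$ and $\Dd$, iteration makes the constant $C$ as large as we please. Hence \eqref{eq:doubling} shows that $\CC\cap\DD=\DDD$.

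\begin{proof}[Proof of Corollary~\ref{co:opt}]
Since $\om_x=x\int_0^1r^{x-1}\omg(r)\,dr$, we have
$$
\Omega(a):=\int_a^\infty\om_x\,\frac{dx}x=\int_0^1\frac{r^{a-1}\omg(r)}{\log(1/r)}\,dr,\qquad\omt_a\le\Omega(a)\le\omt_{a-1},\quad a\ge1.
$$
Assume \eqref{eq:cond}, and define $a_i$ by $\nu_{a_i}=2^{-i}\nu_a$. Then $\Delta_\nu(a_i,a_{i+1})\le\log2$, so $\Omega(a)\lesssim\sum_{i\ge0}\nu_{a_i}=2\nu_a$.

Conversely, let $\nu\in\DD$ and $\omt_x\lesssim\nu_x$, so that $\Omega(x)\lesssim\nu_x$. For $x\ge2$ we have $\om_x\log2\le\Omega(x/2)\lesssim\nu_x$. If $\Delta_\nu(a,b)\le\log2$, then $\nu_a\lesssim\nu_b$ by \eqref{eq:doubling}. Hence the integral in \eqref{eq:cond} is at most $\Omega(a)/\nu_b\lesssim1$.
\end{proof}

To dispense with the supremum, we need estimates that involve $\Real f$ on one circle only.

\begin{lemma}\label{le:local}
Let $f\in\H_0$ and $0<r<1$. For integers $j\ge0$ and $m\ge1$,
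\begin{equation}\label{eq:loc1}
F_j(r)\lesssim2^m\Big(U(r)+\sum_{l>j+m}F_l(r)\Big).
\end{equation}
For $0<\delta<1-r$ and $N\ge1/\delta$,
\begin{equation}\label{eq:loc2}
F(r)\lesssim N\big(U(r)+e^{-pN\delta}F(r+\delta)\big).
\end{equation}
\end{lemma}

\begin{proof}
The trigonometric polynomial $g(\theta)=\Real\sum_{l\le j+m}f_l(re^{i\theta})$ has degree less than $2^{j+m+1}$, and $\|g\|_p^p\le U(r)+\sum_{l>j+m}F_l(r)$. Moreover, $f_j(re^{i\theta})=(k*g)(\theta)$, where $k=1+2e^{i\theta}$ if $j=0$, and $k=k_{\sigma,2^j}$ with $\sigma=2\psi\chi_{(0,\infty)}$ if $j\ge1$. Thus \eqref{eq:loc1} follows from \eqref{eq:conv} and \eqref{eq:ker}.

Next choose $n$ with $N\le2^n<2N$. Applying \eqref{eq:loc1} with $m=n+1-j$ for $0\le j\le n$ gives $F(r)\lesssim N(U(r)+\sum_{l>n}F_l(r))$. Now
$$
F_l(r)\le\Big(\frac r{r+\delta}\Big)^{x_l}F_l(r+\delta)\lesssim e^{-p2^{l-1}\delta}F(r+\delta).
$$
Summing over $l>n$ and using $2^n\delta\ge1$ gives \eqref{eq:loc2}.
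\end{proof}

Let now $\om\in\CC$ and $I_j=I_j(\om)$. Choose $J\in\N$ such that $\Delta_\om(y_j,x_{j+J})\ge1+\log16$ for all $j\ge0$. Then \eqref{eq:sep} gives $\log(\alpha_{j+J}/\beta_j)\ge2/x_{j+J}$. Also $\beta_j\ge\alpha_0>0$, and by \eqref{eq:half} the mass of $I_j$ is at least $\om_{y_j}/2\ge2^{-y_j-1}\omg(1/2)$. So there are $c,C_1>0$ such that
\begin{equation}\label{eq:struct}
\alpha_{j+J}\ge\beta_j+c2^{-j},\qquad\int_{I_j}\om\,dr\ge\exp(-C_12^j),\quad j\ge0.
\end{equation}
In particular, each radius lies in at most $J$ of the intervals $I_j$.

\begin{proposition}\label{pr:apriori}
Let $\om\in\CC$, and let $f\in\H_0$ satisfy $\log^+F(\alpha_j)=O(2^j)$ as $j\to\infty$. Then \eqref{eq:one} holds, with a constant depending only on $p$ and $\om$.
\end{proposition}

\begin{proof}
We may assume that $\Real f\in L^p_\om$. Put $u_j=\int_{I_j}U\om\,dr$ and $b_j=\int_0^1F_j\om\,dr$. Since the $I_j$ lie in $[\alpha_0,1)$ and have bounded overlap, $\sum_ju_j\lesssim\|\Real f\|^p_{L^p_\om}$. By \eqref{eq:block} with $\nu=\om$,
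\begin{equation}\label{eq:bj}
b_j\lesssim\int_{I_j}F_j\om\,dr\lesssim\int_{I_j}F\om\,dr.
\end{equation}
Apply \eqref{eq:loc2} on $I_j$ with $\delta=c2^{-j}$ and $N=A4^j$, where $A\ge1/c$. This gives
$$
b_j\lesssim A4^j\big(u_j+e^{-pcA2^j}F(\alpha_{j+J})\big).
$$
Taking $A$ large, depending on $f$, we obtain the preliminary bound $b_j=O(4^j)$.

Let $l>j+J$ and $y=x_{j+J}$, so that $x_l-y\ge p2^{l-2}$. For $r\in I_j$ and $s\in I_{j+J}$ we have $r/s\le\exp(-c2^{-j})$. Hence, with $c'=pc/4$,
$$
F_l(r)r^{-y}\le(r/s)^{x_l-y}F_l(s)s^{-y}\le\exp(-c'2^{l-j})F_l(s)s^{-y}.
$$
Integrate this against $r^y\om(r)\,dr$ on $I_j$ and against $s^y\om(s)\,ds$ on $I_{j+J}$. By \eqref{eq:half},
$$
\int_{I_j}F_l\om\,dr\le2\exp(-c'2^{l-j})\,b_l.
$$
Together with \eqref{eq:bj} and \eqref{eq:loc1}, this yields a constant $C_2=C_2(p)$ such that
$$
b_j\le C_22^m\Big(u_j+\sum_{i>m}\exp(-c'2^i)\,b_{j+i}\Big),\quad j\ge0,\quad m\ge J.
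$$
Fix $m=m(p,\om)\ge J$ with $C_22^m\sum_{i>m}8^i\exp(-c'2^i)\le1/2$. For $n\in\N$ let $\theta_j=\min\{1,8^{n-j}\}$. Then $\theta_j\le8^i\theta_{j+i}$, and $\sum_j\theta_jb_j<\infty$ by the preliminary bound. Multiplying by $\theta_j$ and summing, we get
$$
\sum_j\theta_jb_j\le C_22^m\sum_ju_j+\frac12\sum_j\theta_jb_j.
$$
Absorb the last term and let $n\to\infty$. Since $\|f\|^p_{A^p_\om}\lesssim\sum_jb_j$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:norm}]
Let $\om\in\CC$ and $f\in A^p_\om\cap\H_0$. By \eqref{eq:struct}, $F(\alpha_j)\le\exp(C_12^j)\int_0^1F\om\,dr$, so Proposition~\ref{pr:apriori} applies.

If $\om\notin\CC$, there are intervals $[a,b]\subset[1,\infty)$ with $\Delta_\om(a,b)\le\log2$ and $b/a$ arbitrarily large. Replacing $a$ by $\sqrt{ab}$, we can make $a$ large as well. We use \eqref{eq:tested} with $\nu=\om$ and normalize. This gives polynomials $g_i$, whose zeros at the origin have order tending to infinity, such that
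\begin{equation}\label{eq:bad}
\|g_i\|_{A^p_\om}=1,\qquad\|\Real g_i\|_{L^p_\om}\to0.
\end{equation}
Thus \eqref{eq:one} fails.
\end{proof}

We now show that a function which escapes Proposition~\ref{pr:apriori} forces the weight to be thin. The iteration is reminiscent of Borel's growth lemma and of Domar's argument \cite{Do}.

\begin{proposition}\label{pr:chain}
Let $\om\in\CC$, and suppose that some $f\in\H_0$ satisfies $\Real f\in L^p_\om$ and $f\notin A^p_\om$. Then there are $K>1$ and radii $r_k\to1^-$ that satisfy, for all large $k$, the first two conditions in \eqref{eq:thin} and
\begin{equation}\label{eq:slow}
(1-r_k)\,\omg(r_k)\ge\exp(-K^k).
\end{equation}
In particular, $\om$ is thin.
\end{proposition}

\begin{proof}
Normalize $f$ so that $\int_{\alpha_0}^1U\om\,dr\le1$. By Proposition~\ref{pr:apriori},
\begin{equation}\label{eq:fast}
\limsup_{j\to\infty}2^{-j}\log F(\alpha_j)=\infty.
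\end{equation}
Consider the relatively closed set $E=\{r\in[\alpha_0,1):U(r)\le F(r)^{1/2}\}$. If an interval $I\subset[\alpha_0,1)$ with left endpoint $s$ does not meet $E$, then
\begin{equation}\label{eq:gap}
\int_I\om\,dr\le F(s)^{-1/2}.
\end{equation}
Let $D=D(p,\om)>\max\{1,1/c,C_12^J\}$ be a large constant. By \eqref{eq:struct} and \eqref{eq:gap},
\begin{equation}\label{eq:meets}
I_j\cap E\ne\emptyset\quad\text{whenever}\quad F(\alpha_j)\ge\exp(10D2^{j-J}).
\end{equation}
Next, let $T\ge D$ and $r\in E$, with $F(r)\ge T^{10}$ and $r+1/T<1$. Then \eqref{eq:loc2} with $\delta=1/T$ and $N=T^3$ gives
$$
F(r)\lesssim T^{-2}F(r)+T^3e^{-pT^2}F(r+1/T).
$$
If $D$ is large enough, it follows that
\begin{equation}\label{eq:jump}
F(r+1/T)\ge e^{10T}.
\end{equation}

By \eqref{eq:fast}, there is $j$ with $F(\alpha_j)\ge\exp(10D2^j)$. Let $k_0$ be the least integer with $T_{k_0}\ge D2^j$, so that $T_{k_0}\le\exp(D2^j)$. Put $j_k=j+J(k-k_0)$. Since $D$ is large, $T_k\ge D2^{j_k}$ for all $k\ge k_0$. We construct points $r_k$, $k\ge k_0$, such that
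$$
r_k\in E,\qquad r_k\le\beta_{j_k},\qquad F(r_k)\ge T_k^{10}.
$$
By \eqref{eq:meets}, we may take $r_{k_0}\in I_j\cap E$. Given $r_k$, \eqref{eq:struct} shows that $r_k+1/T_k\le\alpha_{j_{k+1}}<1$. Hence \eqref{eq:jump} gives
$$
F(\alpha_{j_{k+1}})\ge F(r_k+1/T_k)\ge T_{k+1}^{10}\ge\exp(10D2^{j_k}).
$$
By \eqref{eq:meets}, $I_{j_{k+1}}$ meets $E$. Therefore $r_{k+1}=\min\big(E\cap[r_k+1/T_k,1)\big)$ exists and has the required properties.

Since $F(r_k)\to\infty$, we have $r_k\to1$. By \eqref{eq:gap}, the mass of $[r_k+1/T_k,r_{k+1})$ is at most $T_{k+1}^{-5}$. Finally, \eqref{eq:struct} gives $1-r_k\ge c2^{-j_k}$ and $\omg(r_k)\ge\exp(-C_12^{j_{k+1}})$. These imply \eqref{eq:slow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $0<p\le1$, and suppose that $a^p_\om$ is closed under conjugation. Consider the real vector space $Y=\{f\in\H_0:\Real f\in L^p_\om\}$. Give it the topology of locally uniform convergence combined with convergence of the real parts in $L^p_\om$. By Fatou's lemma, $Y$ is an $F$-space. By the closed graph theorem, its inclusion in $A^p_\om$ is continuous.

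If $\om\notin\CC$, take the polynomials $g_i$ of \eqref{eq:bad}. They are locally bounded, so they tend to zero locally uniformly by the Schwarz lemma. Hence $g_i\to0$ in $Y$ but not in $A^p_\om$, which is a contradiction. Thus $\om\in\CC$, and Theorem~\ref{th:norm} gives \eqref{eq:one} for all $f\in\H_0$. If $p<1$, then $\om$ is not thin, by Proposition~\ref{pr:thin} below.

Conversely, let $\om\in\CC$. If $p=1$, then $U$ is nondecreasing, and Theorem~\ref{th:two} with $\nu=\om$ gives \eqref{eq:one} for all $f\in\H_0$. If $p<1$ and $\om$ is not thin, then $a^p_\om$ is closed under conjugation by Proposition~\ref{pr:chain}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:log}]
In view of Theorem~\ref{th:main} and the identity $\CC\cap\DD=\DDD$, it suffices to exclude the radii of Proposition~\ref{pr:chain}. For large $k$, the set $\bigcup_{i\ge k}[r_i,r_i+1/T_i]$ has length at most $2/T_k$, and the rest of $[r_k,1)$ has mass at most $2/T_{k+1}$. Splitting according to whether $\om\le T_{k-1}$, we get
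$$
\omg(r_k)\le\frac2{T_{k+1}}+\frac{2T_{k-1}}{T_k}+\frac1{T_{k-1-m}}\int_0^1\om\log_m\om\,dr.
$$
This contradicts \eqref{eq:slow} for large $k$.
\end{proof}

\section{Counterexamples}\label{sec:3}

It remains to show that thinness prevents closedness under conjugation, and to prove Theorems~\ref{th:ex} and~\ref{th:conv}. In this section $0<p<1$ and $\gamma=\frac12\min\{p,1-p\}$. The Fej\'er kernel $K_L(\theta)=\sum_{|l|<L}(1-|l|/L)e^{il\theta}$ satisfies $0\le K_L(\theta)\le\min\{L,\pi^2/(L\theta^2)\}$ for $|\theta|\le\pi$. Therefore
\begin{equation}\label{eq:fejer}
\|K_L\|_p^p\lesssim L^{-\gamma}.
\end{equation}
The smallness of such kernels is a familiar source of pathologies of harmonic functions for $p<1$; see \cite{Sh}. We use it to make a real part small on one circle after another.

\begin{proposition}\label{pr:thin}
Let $0<p<1$ and let $\om$ be thin. Then there is $f\in\H_0$ such that $\Real f\in L^p_\om$ and $f\notin A^p_\om$.
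\end{proposition}

\begin{proof}
Let $r_k$ be as in \eqref{eq:thin}, and let $S=\{k>k_0:r_k-r_{k-1}>2/T_{k-1}\}$. This set is infinite. Otherwise $1-r_k\le3/T_k$ for large $k$, contrary to the last condition in \eqref{eq:thin}. List the sufficiently large elements of $S$ as $k_1<k_2<\cdots$, and put $\rho_i=r_{k_i}\ge1/2$ and $N_i=T_{k_i}$. For $k=k_{i+1}$ we have $r_{k-1}+1/T_{k-1}\le\rho_i+3/N_i$. Hence \eqref{eq:thin} gives $N_{i+1}\ge e^{N_i}$ and
\begin{equation}\label{eq:rho}
\omg(\rho_i)\ge\frac1{\log N_i},\qquad
\int_{\rho_i-1/\log N_i}^{\rho_i}\om\,dr\le\frac1{N_i},\qquad
\int_{\{\rho_i+3/N_i\le r\le\rho_{i+1}\}}\om\,dr\le e^{-N_i}.
\end{equation}

Let $\e=\gamma/16$. Starting from $g_0=0$, we construct polynomials $g_i$ such that
\begin{equation}\label{eq:ind}
\deg g_i\le\sqrt{N_i},\qquad\sup_\D|g_i|\le\exp\sqrt{N_i}.
\end{equation}
The estimates below hold once $N_1$ is large enough in terms of $p$. Given $g_{i-1}$, write $N=N_i$ and $\rho=\rho_i$, and put
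$$
n=n_i=\lceil\log^3N\rceil,\qquad L=\lceil N^{1/8}\rceil,\qquad d=\lceil N^{1/4}\rceil.
$$
By \eqref{eq:ind}, $g_{i-1}$ has degree less than $n$ and is bounded by $N^\e$ in $\D$. Define
$$
P(z)=g_{i-1}(z)+N^\e(z/\rho)^n,\qquad P^*(z)=\tfrac12\big(P(z)+\overline{P(\rho^2/\bar z)}\big).
$$
Then $P^*$ is a Laurent polynomial with powers between $-n$ and $n$, and $P^*=\Real P$ on $|z|=\rho$. Set
$$
g_i(z)=P(z)+2P^*(z)\sum_{l=1}^{L-1}\Big(1-\frac lL\Big)(z/\rho)^{ld}.
$$
The last term is a polynomial whose powers lie in $(n,\sqrt N]$. On $|z|\le\rho$, both $g_i$ and $g_i-g_{i-1}$ are bounded by $3N^\e L\le N^{1/4}$. Hence $|g_i|\le N^{1/4}2^{\sqrt N}$ in $\D$, which gives \eqref{eq:ind}.

We estimate the real part on three ranges of radii. First, $g_i-g_{i-1}$ is divisible by $z^n$, so the Schwarz lemma gives
\begin{equation}\label{eq:small}
|g_i(z)-g_{i-1}(z)|\le N^{1/4}e^{-n/\log N}\le\frac1N,\quad|z|\le\rho-\frac1{\log N}.
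\end{equation}
Together with \eqref{eq:rho}, this yields
$$
\int_0^\rho M_p^p(r,g_i-g_{i-1})\om(r)\,dr\lesssim N^{-p}+N^{p/4-1}\lesssim N^{-\e}.
$$

Second, $\Real g_i(\rho e^{i\theta})=K_L(d\theta)\Real P(\rho e^{i\theta})$. So $M_p^p(\rho,\Real g_i)\lesssim N^\e L^{-\gamma}\le N^{-\e}$ by \eqref{eq:fejer}. Bernstein's inequality gives $|g_i'|\lesssim N^{3/4}$ on $|z|\le\rho+3/N$. Therefore
$$
M_p^p(r,\Real g_i)\lesssim N^{-\e}+N^{-p/4}\lesssim N^{-\e},\quad\rho\le r\le\rho+3/N.
$$

Third, by \eqref{eq:rho} and \eqref{eq:ind}, the radii $\rho+3/N\le r\le\rho_{i+1}$ contribute at most $\exp(\sqrt N-N)$ to the integral of $M_p^p(r,\Real g_i)\om(r)$. Combining the three estimates, we obtain
$$
\int_0^{\rho_{i+1}}M_p^p(r,\Real g_i)\om(r)\,dr\le\int_0^{\rho_i}M_p^p(r,\Real g_{i-1})\om(r)\,dr+O(N_i^{-\e}).
$$
Thus these integrals are bounded.

By \eqref{eq:small}, the $g_i$ converge locally uniformly to an analytic function $f$ with $f(0)=0$. Fatou's lemma gives $\Real f\in L^p_\om$. On the other hand, the Taylor coefficient of $f$ of index $n_i$ equals $N_i^\e\rho_i^{-n_i}$. By \eqref{eq:HL} and \eqref{eq:rho},
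$$
\|f\|^p_{A^p_\om}\gtrsim M_p^p(\rho_i,f)\,\omg(\rho_i)\gtrsim\frac{N_i^{\e p}}{\log^4N_i}\to\infty.
$$
Hence $f\notin A^p_\om$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
Let $r_k=1-2^{-k}$ and
$$
\om=\sum_{k\ge4}2^{-k}T_k\,\chi_{[r_k,\,r_k+1/T_k]}.
$$
Then $\omg(r_k)=2^{1-k}$ for $k\ge4$. Hence $\omg(r)\asymp1-r$, and so $\om\in\DDD$. The conditions \eqref{eq:thin} hold with $k_0=4$, and Proposition~\ref{pr:thin} applies for each $0<p<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Let $g(w)=w/(1-w^2)$. Then $M_p^p(s,g)\ge s^p$. For $w=se^{i\theta}$ we have $\Real g(w)=s(1-s^2)\cos\theta/|1-w^2|^2$, and so $M_p^p(s,\Real g)\lesssim s^p(1-s)^\gamma$. Testing \eqref{eq:tilde} with $g(z^n)$ gives a constant $C\ge1$ such that, for $x=np$,
$$
\om_{x+1}\le C\int_0^1r^x\min\{1,x(1-r)\}^\gamma\,\frac{\omg(r)}{1-r}\,dr.
$$
Let $A=2C$ and $x\ge6A$. The part of the integral with $1-r\ge A/x$ is at most $\frac xA\int_0^1r^x\omg(r)\,dr\le\om_{x+1}/A$, and so it can be absorbed. The remaining part is at most $\gamma^{-1}A^\gamma\,\omg(1-A/x)$. Hence
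$$
\omg(1-3A/x)\lesssim(1-3A/x)^{x+1}\,\omg(1-3A/x)\le\om_{x+1}\lesssim\omg(1-A/x).
$$
For $r$ close to $1$, choose $x\in p\N$ with $2A\le x(1-r)\le3A$. Then the last display gives $\omg(r)\lesssim\omg(\frac{1+r}2)$. Thus $\om\in\DD$.
\end{proof}

\end{document}
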